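\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\mixed}{\mathrm{mixed}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Random-cluster dynamics in $\Z^2$: the worst-case mixing exponent\\ over realizable boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

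\begin{document}
\maketitle

\begin{abstract}
\noindent
Blanca, Gheissari and Vigoda proved that for $q>1$ and $p\ne p_c(q)$, the Glauber dynamics of the random-cluster model on an $n\times n$ box mixes in time $n^{C(p,q)}$ under every boundary condition realizable in $\Z^2$. We show that the exponent can be taken to be $O(\log(2/|p-p_c|))$ for every $q>1$, and that this order is sharp as $p\to p_c$ for every $q>4$. In particular, the $O(n^2\log n)$ bound known for free and wired boundaries is false for general realizable ones, and for $q>4$ no single exponent serves all off-critical $p$. In contrast, for the FK--Ising model ($q=2$) the worst-case mixing time is $n^{2+o(1)}$ at every $p\neq p_c$, and for every $q>1$ it is $\Theta(n^2\log n)$ when $p$ or its dual is small.
\end{abstract}

\section{Introduction}

The \emph{random-cluster model} on a finite graph $G=(V,E)$, with parameters $p\in(0,1)$ and $q>1$, gives each set $\omega\subseteq E$ of \emph{open} edges the probability
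\[
\pi_G(\omega)\propto p^{|\omega|}(1-p)^{|E\setminus\omega|}q^{k(\omega)},
\]
where $k(\omega)$ counts the connected components, or \emph{clusters}, of $(V,\omega)$. For integer $q$ it is a graphical representation of the Ising and Potts models~\cite{Gr}. On $\Z^2$ it has a phase transition at $p_c=\sqrt q/(1+\sqrt q)$~\cite{BD}, which is continuous for $q\le4$~\cite{DST} and discontinuous for $q>4$~\cite{DGHMT}.

A \emph{boundary condition} on $\Lambda_n=\{0,\dots,n\}^2$ is a partition of the boundary vertices, whose classes are identified, or \emph{wired}, before clusters are counted. It is \emph{realizable} if it records the connections of some configuration on the edges of $\Z^2$ outside $\Lambda_n$. These are the boundary conditions that arise by conditioning, and they can couple distant parts of the boundary strongly.

One step of the \emph{FK-dynamics} picks a uniform edge $e$ and resamples it. The edge becomes open with probability $p$ if its endpoints are connected without using $e$, and with probability $\hat p=p/(p+q(1-p))$ otherwise. Let $\tmix$ be the number of steps needed to come within total variation distance $1/4$ of equilibrium from the worst initial state. Let $T_n(p,q)$ be the maximum of $\tmix$ over all realizable boundary conditions on $\Lambda_n$.

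For $p\ne p_c$, Blanca and Sinclair~\cite{BS} showed that $\tmix=\Theta(n^2\log n)$ under free and wired boundary conditions. Gheissari and Sinclair~\cite{GhS} obtained the same upper bound for any boundary condition with strong spatial mixing, a property that realizable boundary conditions can violate. The best general bound we are aware of is the main theorem of Blanca, Gheissari and Vigoda~\cite{BGV}, namely $T_n=O(n^{C(p,q)})$. They also proved $n^2(\log n)^{O(1)}$ mixing for typical boundary conditions. This leaves the natural question of whether $T_n=O(n^2\log n)$ for all $p\neq p_c$, and if not, how large the exponent is.

The exponent produced in~\cite{BGV} is at least proportional to the inverse of the decay rate of connectivities (taken uniformly over boundary conditions), which grows at least like a power of $1/|p-p_c|$. Our first result reduces this to a logarithm.

\begin{theorem}\label{thm:upper}
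For every $q>1$ there is $K=K(q)$ such that for all $p\ne p_c$ and $n\ge n_0(p,q)$,
\[T_n(p,q)\le n^{K\log(2/|p-p_c|)}.\]
\end{theorem}

We follow~\cite{BGV} in reducing to a collar around the boundary and cutting it recursively at places dictated by the wiring. Here the recursion runs over a triangulated polygon, and its base case costs only $n^{o(1)}$. The exponent is then governed by the probability that a cut succeeds, which we show is at least a power of $|p-p_c|$.

Our second result says that Theorem~\ref{thm:upper} is sharp, up to the value of $K$, whenever the phase transition is discontinuous. It answers the question above in the negative.

\begin{theorem}\label{thm:lower}
For every $q>4$ there are $\kappa,\delta_0>0$ such that for $0<|p-p_c|\le\delta_0$ and $n\ge n_0(p,q)$,
\[T_n(p,q)\ge n^{\kappa\log(1/|p-p_c|)}.\]
\end{theorem}

Slowdowns caused by the boundary were known at $p=p_c$~\cite{GL}, and for non-realizable boundary conditions with $p\to0$ as $n\to\infty$~\cite{BGV}. Ours comes from wetting. Near $p_c$, a long wired segment is covered by a layer of the ordered phase, and we use this to build a boundary gadget with two stable states. Non-crossing wirings join these gadgets into a tree, on which they behave like a low-temperature Ising model. The use of a first-order transition to make an all-or-nothing gadget goes back to Goldberg and Jerrum~\cite{GoJ}. The bottleneck is the recursive majority function of Berger, Kenyon, Mossel and Peres~\cite{BKMP}.

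No such slowdown occurs for the Ising model, where the exponent is exactly $2$.

\begin{theorem}\label{thm:ising}
For $q=2$ and every $p\ne p_c$, we have $T_n(p,2)\le n^2\exp\big(O((\log\log n)^3)\big)$.
\end{theorem}

The point is that the supercritical bulk acts on the boundary like a magnetic field. For an actual field, Chen and Zhang~\cite{CZ} bounded the total influence of an edge. We prove a substitute using random currents.

Finally, the optimal bound holds for all $q$ far from criticality. Let $p^*=q(1-p)/(p+q(1-p))$ be the dual parameter.

\begin{theorem}\label{thm:far}
There is an absolute constant $p_0>0$ such that $T_n(p,q)=\Theta(n^2\log n)$ whenever $q>1$ and $\min\{p,p^*\}\le p_0$.
\end{theorem}

We do not determine the exponent near $p_c$ for $q\in(1,4]\setminus\{2\}$, where Theorem~\ref{thm:upper} is the best bound we have. We also do not know whether Theorem~\ref{thm:ising} holds with $O(n^2\log n)$.

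Section~\ref{sec:prelim} collects background, and Section~\ref{sec:collar} gives the reduction to a collar. Theorems~\ref{thm:upper}, \ref{thm:ising} and~\ref{thm:far} are proved in Sections~\ref{sec:upper}, \ref{sec:ising} and~\ref{sec:far}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and depends only on Section~\ref{sec:prelim}.

\section{Preliminaries: the random-cluster model on planar boxes}\label{sec:prelim}

Standard facts quoted without reference can be found in~\cite{Gr,LP}. Graphs may have loops and multiple edges. Distances in $\Z^2$ are in the supremum norm, $D_r(x)=x+[-r,r]^2$, and $D_r=D_r(0)$. We write $\phi^0_Q,\phi^1_Q$ for the free and wired measures on $Q$, and $\phi^0,\phi^1$ for their limits on $\Z^2$. Unless stated otherwise, constants $c,C>0$ may depend on $p$ and $q$, and $n$ is large in terms of $p$ and $q$.

\medskip\noindent\textbf{Conditioning and monotonicity.}
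Given a configuration $\zeta$ on some edges, the other edges have the random-cluster law on the graph $G^\zeta$ obtained by contracting the open edges of $\zeta$ and deleting the closed ones. If two edge sets cover $G$ and share at most one vertex, the measure and the dynamics are products over them. The measure satisfies the FKG inequality and increases with $p$ and with the wiring. Ordered measures can be coupled monotonically while edges are revealed in any adaptive order. Identifying two vertices changes every probability by a factor of at most $q$.

Let $f_i\ge0$ be increasing functions, with $f_i$ determined by the clusters that meet a vertex set $V_i$. Conditioning on these clusters in turn gives, for $G'\subseteq G$,
\begin{equation}\label{eq:disjoint}
\phi^0_{G'}\Big[\prod_i f_i\,;\ \text{no cluster meets two of the }V_i\Big]\le\prod_i\phi^0_G[f_i].
\end{equation}

\medskip\noindent\textbf{Planar duality.}
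A boundary condition is realizable if and only if it is a non-crossing partition. (To realize one, draw outward rays from the boundary vertices and join them along concentric squares, with inner arcs on smaller squares.) The \emph{plain box} is $\Lambda_n$, and its \emph{terminals} are its boundary vertices. The \emph{spiked box} is $\Lambda_{n-1}$ together with the lattice edges leaving it, and its terminals are the tips of these pendant edges. A \emph{planar box} is either of these with its $4n$ terminals wired according to a non-crossing partition. Duality is a bijection between the two kinds of planar box, and it maps the dynamics at $p$ to the dynamics at $p^*$. We treat both kinds throughout, so each theorem need only be proved on one side of $p_c$. In the variable $t=\log\frac p{1-p}$, duality is reflection about the critical value $t_c$.

\medskip\noindent\textbf{Decay of connectivities.}
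By~\cite{BD} and~\cite[Theorem 1.2]{DRT},
\begin{equation}\label{eq:sub}
\phi^1_{D_r}(0\lra\partial D_r)\le e^{-cr}\qquad\text{for }p<p_c.
\end{equation}
At $p=p_c$, by~\cite{DST,DGHMT},
\begin{equation}\label{eq:crit}
\phi^0(0\lra\partial D_r)\le Cr^{-c}\quad\text{if }q\le4,\qquad\qquad \phi^0(0\lra\partial D_r)\le e^{-cr}\quad\text{if }q>4.
\end{equation}
We also use the dual statements. Finally, \cite[Lemma 3.2]{DRT} states that for a random-cluster measure $\mu$ on a finite graph and $A=\{0\lra\partial D_r\}$,
\begin{equation}\label{eq:osss}
\frac{d}{dt}\mu(A)=\sum_e\Cov_\mu(\one_A,\omega_e)\ge\frac{r\,\mu(A)(1-\mu(A))}{4\max_{x\in D_r}\sum_{k<r}\mu(x\lra\partial D_k(x))}.
\end{equation}
(In~\cite{DRT} the balls are taken in graph distance, which affects only constants below.)

\subsection{Random-cluster dynamics}

We mostly work in continuous time, with each edge updated at rate one. Let $\tau(G)$ be the mixing time and $\rel(G)$ the inverse spectral gap, so that $c\,\rel(G)\le\tau(G)\le C|E|\,\rel(G)$. By comparison of variances and Dirichlet forms, identifying two vertices changes $\rel$ by a factor of at most $q^2$.

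Attach a uniform mark in $[0,1]$ to each update, and open the edge if the mark is below its conditional probability. This couples all initial states monotonically. Let $X^+_t$ and $X^-_t$ start from the all-open and all-closed states, and put $\Delta(t)=\EE|X^+_t|-\EE|X^-_t|$. If $t\ge1$ and $\Delta(t)\le1/8$, then $\tau(G)\le t$ and $\tmix=O(|E|t)$.

The \emph{censoring inequality} of Peres and Winkler~\cite{PW} says that omitting updates according to a deterministic schedule makes $X^+_t$ stochastically larger and $X^-_t$ stochastically smaller.

\section{Mixing time upper bounds: reduction to a collar}\label{sec:collar}

In Sections~\ref{sec:collar}--\ref{sec:ising} we take $p>p_c$. The \emph{depth} $d(x)$ of a point in a rectangle $Q$ is its distance to $\partial Q$. Let $Q^{(r)}$ be the rectangle of vertices of depth at least $r$. A configuration on $Q^{(r)}$ is \emph{good} if each horizontal and each vertical strip of width $\lceil r/2\rceil$ in $Q^{(r)}$ is crossed lengthwise by an open path. These crossings then lie in one cluster, the \emph{giant}, which meets every segment of length $\lceil r/2\rceil$ on a side of $Q^{(r)}$.

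\begin{lemma}\label{lem:reduce}
Let $G$ have at most $N\ge10$ edges and contain disjoint rectangles $Q_i$ with sides at least $3r$. Suppose that their non-boundary vertices are unwired and have no further edges, and that $r\ge C_0\log N$ for a large constant $C_0$. Let $T$ be the maximum of $\tau(G^\zeta)$ over configurations $\zeta$ on $\bigcup_iQ_i^{(r)}$ that are good in each rectangle. Then $\Delta(t)\le1/8$ for $t=C(r^2+T\log N)$.
\end{lemma}

\begin{proof}
For $x\in Q_i^{(r)}$, the chains $X^\pm$ restricted to $D_r(x)$ lie between the dynamics on $D_r(x)$ with free and with wired boundary. By~\cite{BS}, those two chains are within $e^{-r}$ of equilibrium at time $Cr^2$. By the dual of~\eqref{eq:sub}, a dual path from near $x$ to distance $r/4$ has probability at most $Ce^{-cr}$ under the free measure. Revealing the outermost open circuit shows that the free and wired marginals of an edge at $x$ differ by at most $Ce^{-cr}$. Hence at time $Cr^2$, with probability at least $1-N^{-3}$, the chains $X^\pm$ agree on $\bigcup_iQ_i^{(r)}$ and are good there.

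Censor all later updates of these edges. After a further time $CT\log N$, the expected sizes of the censored chains differ by at most $3N^{-2}$. The censoring inequality concludes the proof.
\end{proof}

Apply this to a planar box $G$ with $r=R:=\lceil\log^2n\rceil$. For good $\zeta$, call $\mathcal C=G^\zeta$ the \emph{collar}, and let $g$ be the vertex to which the giant is contracted. Then
\begin{equation}\label{eq:collar}
\tmix\le Cn^2\big(R^2+\log n\cdot\max_{\mathcal C}\tau(\mathcal C)\big).
\end{equation}
Partition the vertices of depth less than $R$ into four strips, arranged as a pinwheel. Cut the strips into rectangles of width $R$ and length between $3R$ and $6R$. Assign each remaining edge of the collar to a rectangle containing one of its endpoints. The resulting edge sets are the \emph{pieces}. They are cyclically ordered, each has $O(R^2)$ edges, and each has an edge to $g$.

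For a set $U$ of pieces, let $\rel(U)$ and $\tau(U)$ be the relaxation and mixing times of the dynamics on $U$, maximized over frozen configurations on the other pieces.

\begin{lemma}\label{lem:base}
If $U$ consists of at most $21$ pieces, then $\rel(U)\le\exp(C\log^2R)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reduce} to the rectangles of $U$, now with $r=C\log R$. Each resulting graph $G^\zeta$ is planar, and all its edges lie within graph distance $O(r)$ of one of at most $21$ contracted giants. So its components have radius $O(r)$, and it has treewidth $O(r)$ by~\cite{RS}.

We now argue as in~\cite{GeS,BK}. Any subgraph with $m\ge2$ edges splits into two sets of at most $2m/3$ edges that share $O(r)$ vertices. Duplicating the shared vertices changes $\rel$ by a factor $q^{O(r)}$ and leaves a product chain. Iterating gives $\rel(G^\zeta)\le q^{O(r\log R)}$, and the lemma follows.
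\end{proof}

We will connect boundary points of a rectangle by the following deterministic criterion. Let $s$ be a large even integer. Let $Q$ have sides at least $100s$ and aspect ratio at most $7$, and let $z,z'\in\partial Q$. An \emph{anchor} at $z$ is an open path in $D_{10s}(z)$ of diameter at least $s/2$, all of whose points have depth at least $s/2$. Let $\mathcal W_s$ be the increasing event that no face $x$ with
\[d(x)\ge s/4\qquad\text{and}\qquad \mathrm{dist}(x,\{z,z'\})\le100\,d(x)\]
is dual-connected to distance $d(x)/100$. There are $O(d)$ such faces at depth $d$.

\begin{lemma}\label{lem:glue}
On $\mathcal W_s$, any anchor at $z$ is connected in $Q$ to any anchor at $z'$.
\end{lemma}

\begin{proof}
Join points $y,y'$ of the two anchors to the center of $Q$ by straight segments. Depth is concave, so every point $x$ of these segments has $d(x)\ge s/2$ and $\mathrm{dist}(x,\{z,z'\})\le20\,d(x)$. If the anchors are not connected, a dual-open curve separates them, and it crosses the segments at some $x$. Either the curve reaches $\partial Q$, or it surrounds an anchor, say the one containing $y$. In the second case its diameter is at least $\max\{s/2,|x-y|\}\ge d(x)/21$. Both cases contradict $\mathcal W_s$.
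\end{proof}

\section{A logarithmic exponent for realizable boundary conditions}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Put $\delta=|p-p_c|$. After dualizing if necessary, we have $t\ge t_c+4\delta$. The static input is the following estimate, proved in Section~\ref{sec:connect}.

\begin{proposition}\label{prop:connect}
There are $K_1=K_1(q)$ and an even integer $s\le(2/\delta)^{K_1}$ such that the following holds. If $Q$ has sides at least $100s$ and aspect ratio at most $7$, and $z,z'\in\partial Q$, then
\[\phi^0_Q(z\lra z')\ge\tfrac12\theta(z)\theta(z').\]
Here $\theta(z)=1/(18s^2)$ if $z$ is at distance at least $10s$ from the corners of $Q$, and $\theta(z)=\hat p^{\,s}$ otherwise.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Tubes.} For a terminal $u$, let $u'$ be $u$ itself or the base of its spike, and choose a side of the box containing $u'$. Take the rectangle of box vertices in $D_{3R}(u')$ at distance less than $R$ from that side. Add the spike of $u$, if any, and the edges from the rectangle to $g$. Call the result the \emph{tube} of $u$. Its rectangle lies in pieces at cyclic distance at most $2$ from the piece of $u$. Some vertex of the rectangle, far from its corners, is adjacent to $g$.

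By Proposition~\ref{prop:connect}, whatever the state of all other edges, $u$ is joined to $g$ inside its tube with probability at least some $\vartheta(u)\ge c(p,q)>0$. Moreover, $\vartheta(u)\ge c(q)s^{-4}$ for all but $O(s)$ \emph{exceptional} terminals near the corners of the box.

\emph{Triangulation.} View the terminals as the vertices of a polygon. Within each wiring class, join consecutive terminals by chords. These chords do not cross, and each terminal meets at most two of them. Triangulate every resulting face in a zigzag, so that each terminal meets at most $8$ diagonals. No diagonal $uw$ crosses a chord. Therefore:
\begin{equation}\label{eq:cut}
\text{a class with terminals strictly on both sides of $uw$ contains $u$ or $w$.}
\end{equation}
For a subpolygon $I$ of the triangulation, let $U(I)$ consist of the pieces within cyclic distance $3$ of the piece of some vertex of $I$. We claim that if the diagonal $uw$ splits $I$ into $I_1$ and $I_2$, then for an absolute constant $C$,
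\begin{equation}\label{eq:rec}
\rel(U(I))\le\frac{C}{\vartheta(u)\vartheta(w)}\max_{i=1,2}\rel(U(I_i)).
\end{equation}

\emph{Proof of~\eqref{eq:rec}.} Write $U=U(I)$ and $U_i=U(I_i)$, and freeze the edges outside $U$. Let $F_1=U\setminus U_2$ and $F_2=U\setminus U_1$. We may assume both are nonempty. The pieces of $F_i$ lie on the side of $uw$ containing $I_i$, at cyclic distance at least $4$ from the pieces of $u$ and $w$. In particular the two tubes are disjoint apart from $g$, and they lie in $U_1\cap U_2$.

Consider the block dynamics that resamples $U_1$ or $U_2$ with equal probability. We couple two updates of $U_1$, made from different states of $F_2$, monotonically with a third in which $F_2$ is closed. With probability at least $\vartheta(u)\vartheta(w)$, the third configuration has open paths from $u$ and from $w$ to $g$ in their tubes. Reveal the two such paths closest to the side of $I_2$, together with all edges on that side. This examines no edge on the side of $I_1$, and the paths are open in all three configurations.

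Contract the paths into $g$. The two sides now share no vertex except $g$. For boundary classes this is~\eqref{eq:cut}. For the other clusters of the frozen inner rectangle it holds because they cannot cross the giant. Hence the conditional laws on the side of $I_1$ coincide, and we can make the two updates agree on $F_1$. An update of $U_2$ then makes the chains coalesce.

So the block dynamics has gap at least $\vartheta(u)\vartheta(w)/8$, which gives
\[\Var f\le\frac{4}{\vartheta(u)\vartheta(w)}\big(\EE\Var_{U_1}f+\EE\Var_{U_2}f\big).\]
Bounding each conditional variance by the Dirichlet form proves~\eqref{eq:rec}.

\emph{Conclusion.} The dual tree of a triangulation has degree at most $3$. So any subpolygon with at least two triangles has a diagonal leaving at most $5/6$ of them on each side. After at most $\log_{6/5}(4n)$ uses of~\eqref{eq:rec} we reach single triangles, where Lemma~\ref{lem:base} applies. The diagonals along one branch of the recursion are distinct, so only $O(s)$ of them have an exceptional endpoint. Thus
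\[\rel(\mathcal C)\le C(p,q)\,\big(C(q)s^8\big)^{\log_{6/5}(4n)}\exp(C\log^2R).\]
The last factor is $n^{o(1)}$. The theorem follows from $\tau(\mathcal C)\le CnR\,\rel(\mathcal C)$ and~\eqref{eq:collar}.
\end{proof}

\subsection{Connecting to a free boundary near criticality}\label{sec:connect}

In this subsection constants depend only on $q$. We first bound the scale at which a wired boundary is forgotten.

\begin{lemma}\label{lem:length}
There is $K_2=K_2(q)$ such that $\phi^1_{D_r}(0\lra\partial D_r)\le r^{-10}$ whenever $\delta\in(0,1)$, $t\le t_c-2\delta$ and $r\ge(2/\delta)^{K_2}$.
\end{lemma}

\begin{proof}
The logarithms of the wired and free partition functions on $D_L$ differ by at most $8L\log q$. The $t$-derivative of their difference is $\sum_e(\phi^1_{D_L}[\omega_e]-\phi^0_{D_L}[\omega_e])$. So this sum of nonnegative terms is at most $CL/\delta$ at some $t'\in[t_c-\delta,t_c]$. Let $m=\lfloor L^{1/4}\rfloor$. By averaging, for some $x\in D_{L/2}$ the edges of $D_m(x)$ contribute at most $Cm^2/(L\delta)$. A monotone coupling at $t'$ then gives, for all $t\le t_c-\delta$,
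\[
\phi^1_{D_{2L},t}(0\lra\partial D_m)\le\phi^1_{D_L,t'}(x\lra\partial D_m(x))\le\phi^0_{t_c}(0\lra\partial D_m)+\frac{Cm^2}{L\delta}.
\]
By~\eqref{eq:crit}, it follows that $\phi^1_{D_k,t}(0\lra\partial D_k)\le Ck^{-c}$ for $k\ge\delta^{-4}$ and $t\le t_c-\delta$.

Now use~\eqref{eq:osss} with $\mu=\phi^1_{D_{2r},t}$ and $r\ge\delta^{-8}$. The sum in the denominator is at most $Cr^{1-c}$. So the log-odds of $\{0\lra\partial D_r\}$ have derivative at least $cr^c$ for $t\le t_c-\delta$, and they are negative at $t_c-\delta$ once $r$ is large. Integrating down to $t_c-2\delta$ bounds the probability by $\exp(-c\delta r^c)$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connect}]
By the dual of Lemma~\ref{lem:length} and union bounds, we can choose $s\le(2/\delta)^{K_1}$ with two properties. First, $\phi^0_Q(\mathcal W_s)\ge1/2$. Second, under the free measure on $B=[0,2s]^2$, some cluster has vertical extent at least $s$ with probability at least $1/2$.

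Consider a lowest vertex $y$ of such a cluster, and let $B_y$ be the part of $B$ at or above the height of $y$. Let $A\subseteq B_y$ be a connected graph containing $y$. The probability that $A$ is the cluster of $y$ is the probability that the edges leaving its vertex set are closed, times a factor depending only on $A$. By monotonicity, it is no smaller under $\phi^0_{B_y}$ than under $\phi^0_B$. Summing over $A$ and $y$ and translating $y$ to the origin gives
\[\tfrac12\le(2s+1)^2\,\phi^0_{[-2s,2s]\times[0,2s]}(0\text{ is connected to height }s).\]
Thus a boundary point far from the corners has an anchor with probability at least $1/(18s^2)$. Any boundary point has one with probability at least $\hat p^{\,s}$, by opening a fixed path. The FKG inequality and Lemma~\ref{lem:glue} finish the proof.
\end{proof}

\section{Near optimal mixing for the FK--Ising model}\label{sec:ising}

In this section $q=2$, and we prove Theorem~\ref{thm:ising}. Fix a set $U$ of pieces and a configuration on the other pieces, and let $G_U$ be the resulting graph.

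Pieces are connected and occupy disjoint regions of the plane, and all identifications are non-crossing. So the bipartite graph joining each piece of $U$ to the vertices other than $g$ that it shares with other pieces is planar. Replace each shared vertex by a cycle through its neighbors in their cyclic order. This gives a planar graph $H$ on $U$, of maximum degree $O(R)$, such that
\begin{equation}\label{eq:H}
\text{the pieces incident to any vertex $x\ne g$ of $G_U$ form a connected set in $H$.}
\end{equation}
The next lemma bounds the \emph{total} influence of an edge on a distant set, however large that set is.

\begin{lemma}\label{lem:influence}
Let $A\subseteq U$, and let $B$ be the set of pieces within $H$-distance $d$ of $A$. For two configurations on $U\setminus B$ that differ at one edge, the conditional expected numbers of open edges in $A$ differ by at most $CR^2e^{-cd}$.
\end{lemma}

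\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Let $\tau_M$ be the maximum of $\tau(U)$ over sets of at most $M$ pieces. We choose large constants $C_1,C_2,C_3$, in this order. Guo and Jerrum~\cite{GJ} showed that for $q=2$ the mixing time on any graph is polynomial in its size. Hence $\tau_M\le\exp(C\log^2R)$ when $\log M\le C_3\log^2R$.

Suppose $U$ has $M$ pieces with $\log M>C_3\log^2R$, and set
\[J=\lfloor M^{1/(C_2\log R)}\rfloor,\qquad d=\lceil C_1\log(JR)\rceil.\]
By~\cite{LT}, there is a set $S$ of $O(\sqrt{MJ})$ pieces such that every component of $H\setminus S$ has at most $M/J$ pieces. Group these components into at most $J+1$ sets of size at most $2M/J$. Together with $S$, these sets partition $U$, and we call them \emph{cores}. Since $(CR)^{d+1}\le M^{1/8}$, the $d$-neighborhood $B$ of any core $A$ has size at most
\[2M/J+O(\sqrt{MJ})\,M^{1/8}\le3M/J\le M':=M^{1-1/(2C_2\log R)}.\]

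Let $t_1=C\tau_{M'}\log n$. For each core $A$ separately, censor all updates outside $B$ during $[t,t+t_1]$. Up to an error $n^{-10}$, this bounds $\EE|X^+_{t+t_1}\cap A|-\EE|X^-_{t+t_1}\cap A|$ by the expected difference of the equilibrium means in $A$, given $X^+_t$ and given $X^-_t$ outside $B$. Pass from $X_t^-$ to $X_t^+$ one edge at a time, apply Lemma~\ref{lem:influence}, and sum over the cores. This yields
\[\Delta(t+t_1)\le(J+2)\,CR^2e^{-cd}\,\Delta(t)+n^{-8}\le\tfrac12\Delta(t)+n^{-8}.\]
Therefore $\tau(U)\le C\tau_{M'}\log^2n$. Starting from $M\le n$, the base case is reached after $O(\log R\cdot\log\log n)$ steps. So $\tau(\mathcal C)\le\exp(O((\log\log n)^3))$, and~\eqref{eq:collar} concludes the proof.
\end{proof}

\subsection{Total influence via random currents}

Define $\beta$ by $p=1-e^{-2\beta}$. A \emph{current} $\mathbf n$ assigns a nonnegative integer to each edge and has weight $w(\mathbf n)=\prod_e\beta^{\mathbf n_e}/\mathbf n_e!$. Its \emph{sources} $\partial\mathbf n$ are the vertices where the total incident current is odd. Let $\mathbf P^{S_1,S_2}$ be the law of two independent currents with source sets $S_1,S_2$. In this subsection an edge is open for the currents if $\mathbf n_1+\mathbf n_2$ is positive on it. See~\cite{D} for background.

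Much more general percolation estimates for double currents with boundary sources are obtained in~\cite{GPPS}. The planar statement we need has a short proof.

\begin{claim}\label{cl:current}
There is $c_1>0$, independent of $n$, with the following property. If $Q$ is the rectangle of a piece, $S_1,S_2\subseteq\partial Q$ have even size and $z,z'\in\partial Q$, then $\mathbf P_Q^{S_1,S_2}(z\lra z')\ge c_1$.
\end{claim}

\begin{proof}
Put $y=\tanh\beta$. The odd edges of $\mathbf n_i$ are the domain walls of an Ising configuration $\sigma^i$ on the faces of $Q$, with boundary spins determined by $S_i$. This dual Ising model is at high temperature. Given $\sigma^1$ and $\sigma^2$, the edges that are even in both currents are closed independently with probability $1-y^2$.

In the joint law, an open edge has weight $y^2$ if $\sigma^1\sigma^2$ agrees across it, and weight $y$ otherwise. So flipping both spins on a dual cluster not attached to the boundary preserves the weight. (This is the Ashkin--Teller representation of~\cite{PV}.) Hence, with plus boundary conditions for both copies on $D_{2r}(x)$, two faces $x,x'$ are dual-connected with probability at most $\langle\sigma_x\sigma_{x'}\rangle^+$. This decays exponentially by~\eqref{eq:sub}. By~\eqref{eq:sub} and a monotone coupling, any other boundary conditions on $D_{2r}(x)$ change the law in $D_r(x)$ by at most $Ce^{-cr}$.

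So a face of depth at least $2r$ is dual-connected to distance $r$ with probability at most $Ce^{-cr}$, uniformly in $S_1,S_2$. For a large constant $s$, the event $\mathcal W_s$ therefore has probability at least $1/2$. Given the spins, edges are independent and each is open with probability at least $y^2$. Requiring also a fixed anchor at each of $z,z'$ thus costs a factor no smaller than $y^{4s}$. Now apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Let $f$ be the edge at which the configurations differ. Let $G_B$ be the graph induced on $B$ when $f$ is closed, and let $u,v$ be its vertices containing the endpoints of $f$. We may assume $u\ne v$. Opening $f$ tilts the measure by $1+\one\{u\lra v\}$, so the difference of expectations is at most $\sum_{e\in A}\Cov(\one\{u\lra v\},\omega_e)$. Loops contribute nothing.

For the Ising model on $G_B$ we have $\pi(u\lra v)=\langle\sigma_u\sigma_v\rangle$. Differentiate in the weight of $e=xx'$ and apply the switching lemma. With $Z=\sum_{\partial\mathbf n=\emptyset}w(\mathbf n)$, this gives
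\[
\Cov(\one\{u\lra v\},\omega_e)=\frac p2\langle\sigma_u\sigma_v;\sigma_x\sigma_{x'}\rangle
=\frac p{2Z^2}\sum_{\substack{\partial\mathbf n_1=\{u,v\}\triangle\{x,x'\}\\ \partial\mathbf n_2=\emptyset}}w(\mathbf n_1)w(\mathbf n_2)\one\{x\not\lra x'\}.
\]
In each nonzero term both currents vanish on $e$. Setting $\mathbf n_1$ to $1$ on $e$ multiplies the weight by $\beta$ and makes its sources $\{u,v\}$. Every open path from $u$ to $v$ then uses $e$, and we call such an edge a \emph{bridge}. So the covariance is at most $C\,\mathbf P^{\{u,v\},\emptyset}(e\text{ is a bridge})$, and it remains to bound the expected number of bridges in $A$.

Explore from $u$ as follows. Among the unrevealed pieces incident to the revealed open cluster of $u$, choose one farthest from $A$ in $H$, and reveal both currents on it. Stop when the cluster contains $g$ or no such piece remains. Let $N_u$ be the number of pieces revealed, and define $N_v$ in the same way.

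Condition on the currents outside the rectangle of the chosen piece and on the sources they require inside it. Those sources lie on its boundary, so Claim~\ref{cl:current} applies. At most two further edges of the piece need to be open to join the cluster to $g$. Hence each step ends the exploration with conditional probability at least $c$, and $\mathbf P(N_u>i)\le(1-c)^i$.

The pieces revealed by the two explorations contain an open path from $u$ to $v$. Indeed, either both explorations reach $g$, or one of them exhausts the common cluster of $u$ and $v$. So every bridge lies in a revealed piece.

Suppose the exploration from $u$ is about to reveal its first piece of $A$. The current cluster avoids $g$. By~\eqref{eq:H}, the pieces of $U$ incident to it form a connected set in $H$. This set meets $A$ and contains the piece of $f$, so it has a piece at each distance $1,\dots,d$ from $A$. By our rule all of these have been revealed, and so $N_u>d$. The expected number of bridges in $A$ is therefore at most
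\[CR^2\big(\mathbf E[N_u;N_u>d]+\mathbf E[N_v;N_v>d]\big)\le CR^2e^{-cd}.\qedhere\]
\end{proof}

\section{Optimal mixing far from criticality}\label{sec:far}

We prove Theorem~\ref{thm:far} by tracing disagreements backward in time, in the spirit of~\cite{GaS}. Disagreements spread only along cycles. A planar box has few short cycles through each edge, although its degrees are unbounded.

\begin{lemma}\label{lem:cycles}
There is an absolute constant $A$ such that every edge of a planar box lies on at most $A^k$ simple cycles of length $k$.
\end{lemma}

\begin{proof}
A cycle consists of lattice paths joined by \emph{jumps} between terminals of one class, with at most one jump per class. Cycles without jumps number at most $4^k$, so consider one with a jump. Let $o$ be the center of the box. Call a terminal $x$ \emph{shadowed} if the segment $[x,o]$ meets an edge of the cycle. An edge at distance at least $n/8$ from $o$ shadows $O(1)$ terminals. If some edge is closer than that, then $k\ge n/8$. In either case $O(k)$ terminals are shadowed.

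Suppose the cycle jumps from $u$ to $u'$, and that two unshadowed terminals $x,x'$ of the same class separate $u$ from $u'$. The rest of the cycle joins $u'$ to $u$. Its edges avoid $[x,o]\cup[o,x']$, and its jumps cannot change sides because the partition is non-crossing. This is impossible.

So in one of the two directions, all terminals of the class between $u$ and $u'$ are shadowed. Record each jump by its signed displacement in the cyclic order of its class. The absolute values of these displacements sum to $O(k)$, so there are $e^{O(k)}$ possible records. The record and the lattice steps determine the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
The lower bound holds for the free boundary condition~\cite{BS}. For the upper bound, assume $p\le p_0$ and split time into epochs $0,1,2,\dots$ of length $\log(1/p_0)$. An edge is \emph{dead} in epoch $i\ge1$ if it is updated in epoch $i-1$ and all its marks in epochs $i-1$ and $i$ exceed $p_0$. It is then closed in both $X^+$ and $X^-$ throughout epoch $i$. Otherwise it is \emph{live}. This has probability at most $\eps=p_0(1+2\log(1/p_0))$, independently over edges and over epochs of equal parity.

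During an epoch, the two-connected blocks of the live graph evolve independently. So a disagreement at $e_m$ at the end of epoch $m$ yields edges $e_{m-1},\dots,e_0$ and sets $\gamma_i\ni e_i,e_{i-1}$ for $1\le i\le m$. Each $\gamma_i$ is a single edge or a cycle, and all its edges are live in epoch $i$. By Cauchy--Schwarz over the two parities, a given such sequence has probability at most $\prod_i\eps^{|\gamma_i|/2}$. By Lemma~\ref{lem:cycles}, the disagreement has probability at most
\[\Big(\eps^{1/2}+\sum_{k\ge1}kA^k\eps^{k/2}\Big)^m\le2^{-m}\]
when $p_0$ is small. Hence $\Delta(t)\le1/8$ for some $t=O(\log n)$.
\end{proof}

\section{Slow mixing under realizable boundary conditions}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We take $q>4$ and $p<p_c$. Constants depend only on $q$ unless stated otherwise.

Let $\HH$ be the lattice $\Z\times\Z_{\ge0}$. In the spiked case, delete the horizontal edges of the \emph{wall} $\Z\times\{0\}$. A \emph{link} is a pair of consecutive wall vertices. We treat a wired link as an extra open edge, and measure wall intervals by their number of links.

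The \emph{gadget} is a wall interval $W$ divided into consecutive intervals
\[S_0,\ \Gamma_0,\ S_1,\ \Gamma_1,\ \dots,\ S_j,\ \Gamma_j,\ S_{j+1}.\]
The \emph{arms} $S_0,S_{j+1}$ have length $L$, the \emph{pins} $S_1,\dots,S_j$ have length $\ell$, and the \emph{gaps} $\Gamma_i$ have length $\ell'$. The part between the arms is centered at the origin. The links of $S=\bigcup_iS_i$ are wired, and we write $S_i\sim S_{i'}$ if these segments are connected in $\omega\cup S$.

Fix $\eta=1/8000$, and consider the partition of the pins given by $\sim$. The gadget is \emph{on} if some class has at least $(1-\eta)j$ pins. It is \emph{off} if at least $(1-2\eta)j$ pins are singletons. Otherwise it is \emph{mixed}. Let $\mu_L$ be the measure on the half-box $\HH\cap D_r$ with $S$ wired and no other wiring. The next proposition says that lengthening the arms switches the gadget from off to on, while it is almost never mixed.

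\begin{proposition}\label{prop:gadget}
There are $\ell,\ell'$ and $K_3$, depending only on $q$, such that for every large $j$ there is $L_1\in[\ell,e^{K_3j}/4]$ with the following property. For all $p\in[p_c-e^{-K_3j},p_c]$, $r\ge e^{K_3j}$ and $\ell\le L\le L_1$,
\[\mu_L(\mixed)\le q^{-4j},\qquad\mu_\ell(\text{not }\off)\le q^{-4j},\qquad\mu_{L_1}(\text{not }\on)\le q^{-4j}.\]
\end{proposition}

\subsection{A tree of gadgets: proof of Theorem~\ref{thm:lower}}

Let $j=4k$ be the largest multiple of $4$ with $e^{-K_3j}\ge p_c-p$. Then $k$ is of order $\log(1/|p-p_c|)$, and it is large if $\delta_0$ is small. Put
\[r=\lfloor\sqrt n\rfloor,\qquad\eps=q^{-k/2},\qquad\lambda=q^{10\eta j}=\eps^{-1/100}.\]
Divide the pins of a gadget into four \emph{ports} of $k$ consecutive pins, numbered $0,1,2,3$ from the left.

\medskip\noindent\textbf{The construction.}
Let $\mathcal T_0$ be one gadget in its half-box. To form $\mathcal T_h$, place a \emph{root} gadget in its half-box, followed on its right by three disjoint copies of $\mathcal T_{h-1}$, its \emph{children}. Wire ports $3,2,1$ of the root to port $0$ of the roots of the first, second and third child respectively, pin to pin in nested order. All these wirings are non-crossing. The arm length of the root is chosen below. Let $\nu_h$ be the random-cluster measure on $\mathcal T_h$, with no edges between different half-boxes. The words on, off and mixed, applied to $\mathcal T_h$, refer to its root.

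Relative to $\mu_L\otimes\nu_{h-1}^{\otimes3}$, the measure $\nu_h$ has density proportional to $q^{N}$. Here $N\in[0,3k]$ is the number of independent cycles in the graph whose vertices are the clusters of the four parts and whose edges are the $3k$ new wirings. By Proposition~\ref{prop:gadget},
\[\nu_h(\mixed)\le q^{3k-4j}=\eps^{26}\qquad\text{for every }L\in[\ell,L_1].\]
Likewise $\nu_h(\on)<\eps$ at $L=\ell$ and $\nu_h(\on)>1/2$ at $L=L_1$. Increasing $L$ by one changes probabilities by a factor of at most $q^2$. So for each $h\ge0$ in turn we can choose $L$ such that
\[\eps\le\nu_h(\on)\le q^2\eps.\]
Let $\tilde\nu_h$ be the measure equal to $\nu_h$ on the event $\off$ and to $\eps^{-1}\nu_h$ elsewhere. Its total mass is at most $C$.

\medskip\noindent\textbf{Children follow their parent.}
A wiring at a singleton pin lies on no cycle. So if the root is off, then $N\le2\eta j$. Given the configuration of the root, the law of the children is then at most $\lambda\nu_{h-1}^{\otimes3}$.

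Now suppose the root is on. A child that is off contributes at most $2\eta j$ to $N$, and any child contributes at most $k$. A child that is on contributes at least $k-2\eta j-1$, since at least $k-2\eta j$ of its wirings join the two large classes. The normalizing constant is thus at least $\lambda^{-1}(q^k\eps)^3=\lambda^{-1}\eps^{-3}$, while $q^N\le\lambda\eps^{-2m}$ if $m$ children are not off.

In both cases the conditional law of the children is at most $\lambda^2\rho^{\otimes3}$, for a measure $\rho\le\tilde\nu_{h-1}$:
\begin{equation}\label{eq:rho}
\rho=\tilde\nu_{h-1}\cdot(\one_{\off}+\eps\one_{\text{not }\off})\ \text{ if the root is off},\qquad
\rho=\tilde\nu_{h-1}\cdot(\eps\one_{\off}+\one_{\text{not }\off})\ \text{ if it is on}.
\end{equation}

\medskip\noindent\textbf{Recursive majority.}
Let $f_0=\one_{\on}$, and let $f_h$ be the majority of the values of $f_{h-1}$ on the children. Thus $f_h$ is a function of one bit per leaf. Let $\mathcal P_h$ be the event that changing some single leaf bit changes $f_h$. We show by induction that, for large $k$,
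\begin{equation}\label{eq:ind}
\nu_h(f_h=0\mid\on)\le\eps,\qquad\nu_h(f_h=1\mid\off)\le\eps,\qquad\tilde\nu_h(\mathcal P_h)\le\eps^{h/2}\,\tilde\nu_0(\mathcal P_0).
\end{equation}
The case $h=0$ is clear. If the root is on or off, call a child \emph{wrong} if its value of $f_{h-1}$ differs from the indicator that the root is on. By~\eqref{eq:rho} and the induction hypothesis, $\rho(\text{wrong})\le C\eps$. So two children are wrong with conditional probability at most $C\lambda^2\eps^2\le\eps$. This gives the first two bounds.

On $\mathcal P_h$, one child is in $\mathcal P_{h-1}$ and the other two disagree, so one of those two is wrong. When the root is mixed, we use only $q^N\le q^{3k}$. Hence
\[\tilde\nu_h(\mathcal P_h)\le(C\lambda^2\eps+3\eps^{25})\,\tilde\nu_{h-1}(\mathcal P_{h-1})\le\eps^{1/2}\,\tilde\nu_{h-1}(\mathcal P_{h-1}),\]
which completes the induction.

\medskip\noindent\textbf{Embedding in the box.}
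Take $h=\frac12\log_3n-O(1)$ so that $\mathcal T_h$ fits along the bottom side of the box, away from the corners. Leave all other terminals unwired. This is a planar box, and we let $\pi$ be its measure. Define the state of each gadget using only the edges and links of its own half-box.

The measure $\nu_h$ is $\pi$ conditioned on all edges outside the half-boxes being closed. Couple the two monotonically, revealing the lattice clusters of the outside in the $\pi$-configuration. If none of them reaches a gadget interval $W$, the unrevealed regions have the same boundary condition in both, and we can make all gadget states agree. Otherwise an open path crosses a square of radius $r/4$ that contains no wired terminal. By~\eqref{eq:sub}, this has probability at most $e^{-c(p,q)\sqrt n}$.

Let $A=\{f_h=1\}$. By~\eqref{eq:ind}, for large $n$ we have $\pi(A)\ge\eps/3$, $\pi(A^c)\ge1/3$ and $\pi(\mathcal P_h)\le C\eps^{h/2}$. A step of the dynamics changes at most one leaf bit, so it can pass between $A$ and $A^c$ only from $\mathcal P_h$. The conductance bound gives
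\[\tmix\ge c\,\eps^{1-h/2}\ge n^{ck}.\]
Since $k$ is of order $\log(1/|p-p_c|)$, this proves Theorem~\ref{thm:lower} for $p<p_c$. The case $p>p_c$ is the dual of the spiked construction, as $|p^*-p_c|\le C|p-p_c|$. \qed

\subsection{Wetting of a wired wall}

In this subsection $p=p_c$. For a finite set $S$ of links, let $\psi^S$ be the measure on $\HH$ with $S$ wired and free boundary conditions at infinity. Write $\psi=\psi^\emptyset$. All its clusters are finite, by~\eqref{eq:crit}.

The first lemma shows that a long wired segment is covered by the ordered phase, with a polynomial error. See~\cite{GM} for a related qualitative half-plane result, and~\cite{DGO} for a much finer description of order--disorder interfaces.

\begin{lemma}\label{lem:wet}
If $A$ is an increasing event depending on the non-wall edges of $[-s,s]\times[0,s]$, then
\[\psi^{[-N,N]}(A)\ge\phi^1(A)-C^s/N.\]
\end{lemma}

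\begin{proof}
We may assume $s\le N/10$. On $[0,N]^2$, let $P^0$ have its bottom side wired and let $P^1$ have its whole boundary wired. Order the edges above the bottom side as follows: for $y=0,1,\dots$, list the vertical edges from height $y$ to $y+1$ from left to right, and then the horizontal edges at height $y+1$. We have
\[\prod_e\frac{P^1(e\text{ open}\mid\text{earlier edges open})}{P^0(e\text{ open}\mid\text{earlier edges open})}=\frac{P^1(\text{all open})}{P^0(\text{all open})}\le q^{3N},\]
and every factor is at least $1$. So for some edge $e$ from $(x,y)$ to $(x,y+1)$, with $x,y\in[N/4,N/2]$, the factor is at most $1+C/N$. Let $\mu^i$ be $P^i$ conditioned on the edges before $e$ being open, and put $D(f)=\mu^1[\omega_f]-\mu^0[\omega_f]$. Then $D(e)\le C/N$.

For unconditioned edges $f\neq f'$, monotonicity gives
\[D(f)\ge D(f')\,\big(\mu^0[\omega_f\mid\omega_{f'}=1]-\mu^0[\omega_f\mid\omega_{f'}=0]\big).\]
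Contract the conditioned edges. Suppose $f,f'$ lie on a cycle of length at most $4$, all but at most one of whose vertices have degree $4$. Then the last factor is at least $c$. Indeed, with probability at least $c$ the rest of the cycle is open and all other edges at its degree-$4$ vertices are closed, and then $f'$ decides whether the endpoints of $f$ are connected.

Apply this along a chain of faces that starts with the face to the right of $e$ and moves up past height $y+2$. We get $D(f)\le C^s/N$ for every edge on which the translate $A'$ of $A$ by $(x,y+2)$ depends. A monotone coupling gives $\mu^0(A')\ge\mu^1(A')-C^s/N$, with a larger $C$. Finally $\mu^1(A')\ge\phi^1(A)$, and opening all edges up to height $y+2$ shows that $\mu^0(A')\le\psi^{[-N,N]}(A)$.
\end{proof}

We next compare the cost of wiring the wall in the two phases. Let $w_S(\omega)=q^{-m}$, where $m$ is the number of clusters lost by adding $S$ to $\omega$. Put $a(S)=\psi[w_S]$, so that $\psi^S=w_S\psi/a(S)$. The function $w_S$ is increasing, and $w_{S\cup S'}\ge w_Sw_{S'}$. So FKG gives $a(S\cup S')\ge a(S)a(S')$.

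Write $a(m)$ for the value on an interval of length $m$. The ratio $a(m+1)/a(m)$ is the mean of an increasing function under the measure with $m$ adjacent links wired, so it increases with $m$. Call its limit $e^{-\alpha}$. Then
\begin{equation}\label{eq:a}
a(m+m')\le a(m)e^{-\alpha m'}\quad(m,m'\ge0),\qquad a(m)=e^{-\alpha m-o(m)}.
\end{equation}

For the ordered phase, let $\Lambda$ be a rectangle resting on the wall, with $S$ in its bottom side. View its wired boundary $\partial\Lambda$ as a cycle of links, and define
\[b_\Lambda(S)=\phi^1_\Lambda\big[q^{\,k(\omega\cup(\partial\Lambda\setminus S))-k(\omega\cup\partial\Lambda)}\big],\qquad b(S)=\sup_\Lambda b_\Lambda(S).\]
Thus $b_\Lambda(S)$ is the factor by which the partition function grows when $S$ is unwired. The exponent is decreasing in $\omega$, superadditive in $S$, and at most $|S|$. So $b_\Lambda(S)$ increases with $\Lambda$, and by FKG both $b_\Lambda$ and $b$ are supermultiplicative on disjoint sets. By Fekete's lemma there is $\alpha'$ such that, on intervals,
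\begin{equation}\label{eq:b}
b(m)\le e^{\alpha'm},\qquad b(m)=e^{\alpha'm-o(m)}.
\end{equation}

\begin{lemma}\label{lem:tension}
We have $\alpha>\alpha'$.
\end{lemma}

\begin{proof}
Fix $m_0$, and choose $h\ge1$ such that the rectangle $[-h,m_0+h]\times[0,h]$ attains at least half of the supremum defining $b([0,m_0])$. Let $I=[0,m]$ and $\Lambda=[-h,m+h]\times[0,h]$. Then $b_\Lambda(I)\ge(b(m_0)/2)^{\lfloor m/m_0\rfloor}$.

Let $F$ be the event that $(0,h)$ is joined to $(m,h)$ by an open path at heights at least $h$. Given the edges at such heights, the conditional $\psi$-mean of $w_I$ is at most its value when everything outside $\Lambda$ and all of $\partial\Lambda\setminus I$ are wired. That value is $1/b_\Lambda(I)$. With $c$ the rate in~\eqref{eq:crit},
\begin{equation}\label{eq:tension}
a(m)\,\psi^I(F)=\psi[w_I;F]\le e^{-cm}\,(2/b(m_0))^{\lfloor m/m_0\rfloor}.
\end{equation}

We claim that $\psi^I(F)\ge e^{-o(m)}$. For a large square number $s$, consider the event that $(0,h)\lra(s,h)$ within $[0,s]\times[h,h+\sqrt s]$. Its $\phi^1$-probability is at least $\frac12\hat p^{\,2\sqrt s}$, since we may take a horizontal crossing and open the two short sides. By Lemma~\ref{lem:wet}, its translates have $\psi^I$-probability at least $\frac14\hat p^{\,2\sqrt s}$, except within a distance of the ends of $I$ that does not depend on $m$. By FKG, $\liminf_m\frac1m\log\psi^I(F)\ge-C/\sqrt s$. Letting $s\to\infty$ proves the claim.

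Letting $m\to\infty$ and then $m_0\to\infty$ in~\eqref{eq:tension} gives $\alpha\ge\alpha'+c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gadget}}

We first work at $p_c$ under $\psi^S$. Call the gap $\Gamma_i$ \emph{covered} if $S_{i'}\sim S_{i''}$ for some $i'\le i<i''$. For large $j$, we show that each of the following events has probability at most $q^{-5j}$:
\begin{enumerate}
\item[(a)] for any $L\ge\ell$: $S_0\sim S_{j+1}$, and at least $\eta j$ pins are not connected to $S_0$;
\item[(b)] for any $L\ge\ell$: $S_0\not\sim S_{j+1}$, and at least $\eta j$ gaps are covered;
\item[(c)] for $L=\ell$: at least $\eta j$ gaps are covered;
\item[(d)] for a suitable $L=L_1\le e^{Cj}$: $S_0\not\sim S_{j+1}$.
\end{enumerate}
A pin that is not a singleton is adjacent to a covered gap. So the gadget is off whenever fewer than $\eta j$ gaps are covered. Thus (a)--(d) give the three bounds of the proposition for $\psi^S$, with $2q^{-5j}$ on the right.

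\medskip\noindent\emph{Event (a).}
Condition on the outermost path of $\omega\cup S$ from $S_0$ to $S_{j+1}$ and on everything outside it. Wiring the gaps changes probabilities by a factor of at most $q^{(j+1)\ell'}$. The region under the path then has wired boundary, so the dual configuration on its faces has a critical free law.

A pin not connected to the path is straddled by a dual path joining two faces adjacent to gap links. Define the span of a dual cluster as the interval between its extreme such faces. By planarity, spans are nested or disjoint. So on (a), the maximal spans are disjoint, belong to distinct dual clusters, and have total length at least $\eta j\ell$. Their endpoints can be chosen in at most $2^{(j+1)\ell'}$ ways. By~\eqref{eq:disjoint} and~\eqref{eq:crit}, event (a) has probability at most
\[(2q)^{(j+1)\ell'}e^{-c\eta j\ell}.\]
This is at most $q^{-5j}$ if $\ell/\ell'$ is a large enough integer, which we now fix.

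\medskip\noindent\emph{Events (b) and (c).}
By~\eqref{eq:a} and~\eqref{eq:b}, there is $\epsilon_\ell=o(\ell)$ with $a(\ell)\ge e^{-\alpha\ell-\epsilon_\ell}$ and $b(\ell)\ge e^{\alpha'\ell-\epsilon_\ell}$. Fix a union $\Gamma$ of $m$ gaps, and let $E_\Gamma$ be the event that exactly these gaps are covered. Let $I$ range over the maximal intervals of $S\cup\Gamma$. Let $E_I$ be the increasing event that the first and last wired segments of $I$ are connected in $\omega\cup(S\cap I)$.

On $E_\Gamma$, no cluster meets two of the sets $S\cap I$, and by planarity each $E_I$ occurs. So~\eqref{eq:disjoint} gives
\[\psi[w_S;E_\Gamma]\le\prod_I\psi[w_{S\cap I};E_I]=\prod_Ia(I)\,\psi^I[w_{S\cap I}/w_I;E_I].\]
Under $\psi^I$, condition on the outermost path realizing $E_I$ and on its exterior. The region under it has wired boundary, and $w_{S\cap I}/w_I$ is the integrand defining $b_\Lambda(\Gamma\cap I)$, evaluated with the exterior all open. This integrand is decreasing, so the last expectation is at most $b(\Gamma\cap I)$. If $I$ contains $i\ge1$ gaps, supermultiplicativity gives
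\[b(\Gamma\cap I)\le\frac{b(i\ell'+(i-1)\ell)}{b(\ell)^{i-1}}\le e^{\alpha'i\ell'+(i-1)\epsilon_\ell}.\]

In case (b) the arms lie in different intervals $I$. So~\eqref{eq:a} gives $\prod_Ia(I)\le a(L)^2e^{-\alpha(j\ell+m\ell')}$. In case (c), where $L=\ell$, the same bound holds with an extra factor $e^{2\epsilon_\ell}$ even if there is only one interval. Since $a(S)\ge a(L)^2a(\ell)^j$, in both cases
\[\psi^S(E_\Gamma)\le\exp\big(-(\alpha-\alpha')m\ell'+(2j+2)\epsilon_\ell\big).\]
There are at most $2^{j+1}$ choices of $\Gamma$, and $m\ge\eta j$. As $\ell/\ell'$ is fixed, $\epsilon_\ell=o(\ell')$. By Lemma~\ref{lem:tension}, the total is at most $q^{-5j}$ for a large enough constant $\ell'$.

\medskip\noindent\emph{Event (d).}
Let $s=C_4j$, with $C_4$ an even integer so large that $[-s/2,s/2]$ contains all pins and gaps, and let $L\ge s$. Let $A$ be the event that $[-s,-s/2]\times[0,s]$ and $[s/2,s]\times[0,s]$ are crossed vertically and $[-s,s]\times[s/2,s]$ is crossed horizontally. Then $A$ implies $S_0\sim S_{j+1}$. Wire the gaps, and apply Lemma~\ref{lem:wet} and the dual of~\eqref{eq:crit}:
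\[\psi^S(A^c)\le q^{(j+1)\ell'}\psi^W(A^c)\le q^{(j+1)\ell'}\big(Cse^{-cs/2}+C^s/L\big).\]
This is at most $q^{-5j}$ if we take $C_4$ large, and then $L=L_1=\lceil e^{C_5j}\rceil$ with $C_5$ large.

\medskip\noindent\emph{Finite volume and $p<p_c$.}
Let $r_0=C_6L_1$. For $L\le L_1$ we have $|W|\le3L_1$, and $\psi^S$ has density at most $q^{|W|}$ relative to $\psi$. By~\eqref{eq:crit}, if $C_6$ is large then $\psi^S(W\lra\partial D_{r_0})\le e^{-L_1}$. By monotonicity the same bound holds for every $p\le p_c$ and every half-box of radius $r\in[r_0,\infty]$.

Revealing the clusters of $\partial D_{r_0}$ shows that, for each $p\le p_c$, the laws of the gadget's state at radius $r$ and at radius $r_0$ are within $e^{-L_1}$ in total variation. The half-box of radius $r_0$ has $O(r_0^2)$ edges. So if $p_c-p\le r_0^{-2}$, its measures at $p$ and at $p_c$ differ by a factor of at most $C$. The three probabilities in the proposition are therefore at most $C(q^{-5j}+e^{-L_1})\le q^{-4j}$ for large $j$. Choosing $K_3$ with $r_0^2\le e^{K_3j}$ completes the proof. \qed

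\end{document}
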